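# A concentration bound and a sharp large deviation result for traveling salesman tours with power-weighted edges. Application to the Beardwood–Halton–Hammersley theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cheapest tour through $n$ random points of a cube in dimension $d\ge2$, when an edge of length $\ell$ costs $\ell^p$. We prove that its cost concentrates for every $p>1$. For $p>d$ and uniform points, our bounds have the optimal order. We also find the exact logarithmic asymptotics of the upper tail beyond the Gaussian range, where a deviation is caused by a single almost empty region. As an application, we extend the Beardwood–Halton–Hammersley theorem to every power.

## 1 Introduction

Since the work of Beardwood, Halton and Hammersley [2], the shortest tour through random points has been the model problem of Euclidean combinatorial optimization. Let $X_1,X_2,\dots$ be independent and identically distributed points of $[0,1]^d$, and let
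$$T_n=n^{p/d}\min_{\sigma}\sum_{i=1}^n|X_{\sigma(i)}-X_{\sigma(i+1)}|^p,$$
where $\sigma$ runs over the cyclic orderings. With this normalization a typical edge has length of order one, and $T_n$ is of order $n$.

For $p<d$, the ratio $T_n/n$ converges almost surely [18]. Yukich [17] proved convergence of its mean for $p=d=2$. For $p>d$, a single edge can cost more than a whole typical tour. The law of large numbers is then known for the minimal spanning tree [19], but we know of no proof for the tour. Two questions arise:

1. does $T_n$ concentrate for every $p$, and on which scale?
2. for $p>d$, what is the probability of an abnormally expensive tour?

For $p=1$ and $d=2$, Rhee and Talagrand [14] proved a Gaussian tail bound, and Rhee [13] showed that it is sharp. Much less is known for large powers. D'Achille, Mattesini and Trevisan [6] proved, for $d\ge3$ and $p<d^2/2$, that $\mathbb P(|T_n-\mathbb ET_n|\ge\lambda n)\le Cn^{-\theta}\lambda^{-2}$ for some $\theta>0$. They treat tours and bipartite matchings, and they single out concentration for arbitrary $p$ as the central open problem. Goldman, Koch and Trevisan [9] have since addressed the bipartite matching through a regularity theory for optimal transport. Theorem 2.1 settles the problem for the tour $T_n$, in every dimension $d\ge2$ and with exponential bounds.

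On the second question, Seppäläinen and Yukich [16] proved large deviation principles at speed $n$ for the classical Euclidean functionals. The closest work is that of Hirsch and Willhalm [10], which follows the localization theorem of Chatterjee and Harel [5]. They obtain upper large deviations with condensation for power-weighted lengths of locally defined graphs, such as nearest neighbor graphs and $\beta$-skeletons.

Our Theorem 2.3 differs from [10] in two ways. First, the tour is a global optimizer, and no local rule determines its edges. Second, we cover all deviations $x$ with $n^{p/(2p-d)}\ll x\ll n^{p/d}$, and not only those of the order of the mean. The lower end of this range cannot be improved.

The method is the one that Klein, Lagnoux and Petit [11], following Nagaev [12], applied to hashing with linear probing. One truncates the summands, shows that the truncated sum is too concentrated to produce the deviation, and attributes the deviation to one exceptional summand. Since $T_n$ is not a sum of independent terms, we truncate the *sample* instead, by adding a point to each empty cell of a grid. The exceptional summands are then the holes, that is, the empty urns of an occupancy problem. The main work is to show that their contribution separates from that of the rest of the tour.

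Section 2 states the two main theorems. Section 3 gives the basic properties of optimal tours and the extension of the Beardwood–Halton–Hammersley theorem. The main theorems are proved in Section 4.

## 2 Main results

### 2.1 Framework and notation

Fix $d\ge2$ and $p>1$. We assume that the $X_i$ have a density $f$ on $[0,1]^d$ with $0<\inf f\le\sup f<\infty$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$, $p$ and these bounds. They may change from line to line.

A *configuration* is a finite multiset of points, and $S+S'$ is the union with multiplicities. The *cost* of a multigraph is $\sum_e|e|^p$. We write $T(S)$ for the least cost of a tour of $S$, with $T(S)=0$ if $|S|\le1$. For $n\ge2$, put
$$L=n^{1/d},\qquad\Lambda=[0,L]^d,\qquad\mathcal X=\{LX_1,\dots,LX_n\},$$
so that $T_n=T(\mathcal X)$.

A *scale* is a number $2^jL$ with $j\in\mathbb Z$, and sums over $s$ run over scales. For a scale $s\le L$, we partition $\Lambda$ into cubes of side $s$, called *$s$-cells*. The number of $s$-cells containing no point of $S$ is $N_s=N_s(S)$.

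### 2.2 Concentration bound

**Theorem 2.1.**

(a) *For all $x\ge0$ if $p\ne d$, and for $0\le x\le n/\log n$ if $p=d$,*
$$\mathbb P(T_n-\mathbb ET_n\ge x)\le C\exp\Big(-c\min\Big(\frac{x^2}n,\,x^{d/p}\Big)\Big).$$

(b) *For all $x\ge0$, $\mathbb P(T_n-\mathbb ET_n\le-x)\le Ce^{-cx^2/n}$. Moreover, $\operatorname{Var}T_n\le Cn$.*

(c) *If $p>d$ and $f\equiv1$, then for large $n$ and $0\le x\le cn$, both probabilities are at least $ce^{-Cx^2/n}$. In particular, $\operatorname{Var}T_n\ge cn$.*

**Remark 2.2.** For $p>d$, the two terms in (a) are equal at $x=n^{p/(2p-d)}$, which is $o(n)$. Thus (c) and Theorem 2.3 below show that, for uniform points, the exponent in (a) has the right order whenever $\sqrt n\ll x\ll n^{p/d}$.

### 2.3 Large deviation result

Let $p>d$ and $O=[0,\infty)^d$. A *pattern* is a pair $(A,\Pi)$ where:

- $A$ is the union of all but finitely many closed cubes of a cubic grid of $O$, of any mesh;
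- $\Pi$ is a finite subset of the *hole* $H=O\setminus A$.

Consider loopless multigraphs whose vertices are the connected components of $A$ and the points of $\Pi$. Such a multigraph is *admissible* if it is connected, all its degrees are even, and the points of $\Pi$ have degree two. An edge between $u$ and $v$ costs $\operatorname{dist}(u,v)^p$.

Let $\tau(A,\Pi)$ be the least cost of an admissible multigraph. It is the cost of a tour when travel inside $A$ is free. Define
$$\kappa=\kappa(p,d)=\inf\Big\{\frac{|H|}{\tau(A,\Pi)^{d/p}}:\ \tau(A,\Pi)>0\Big\}.$$
We call a cell *poor* if it contains fewer than $\log n$ points, and *rich* otherwise.

**Theorem 2.3.** *Let $p>d$ and $f\equiv1$. Suppose that $x_n/n^{p/(2p-d)}\to\infty$ and $x_n/n^{p/d}\to0$.*

(a) *We have $0<\kappa<\infty$ and*
$$\lim_{n\to\infty}x_n^{-d/p}\log\mathbb P(T_n-\mathbb ET_n\ge x_n)=-\kappa.$$

(b) *Let $\varepsilon>0$, let $\delta>0$ be small enough, and let $r$ be the scale in $(\delta x_n^{1/p}/2,\delta x_n^{1/p}]$. There is $M$ such that, conditionally on $T_n-\mathbb ET_n\ge x_n$, the following holds with probability tending to one. The poor $r$-cells have total volume at most $(\kappa+\varepsilon)x_n^{d/p}$, and those lying in some cube of side $Mx_n^{1/p}$ have volume at least $(\kappa-\varepsilon)x_n^{d/p}$.*

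**Remark 2.4.**

1. Isolating one point at the corner of $O$ gives $\kappa\le2^{-d-d/p}\omega_d$, where $\omega_d$ is the volume of the unit ball. We do not determine when equality holds.
2. For $x=O(n^{p/(2p-d)})$ we obtain the order of the exponent, but not its constant.

## 3 Application to the Beardwood–Halton–Hammersley theorem

### 3.1 Complements on optimal tours

The next two lemmas are deterministic and invariant under dilations, so they hold with any cube in place of $\Lambda$. The first combines the midpoint argument of [6] with the count of nearly parallel edges of Chandra, Karloff and Tovey [4].

**Lemma 3.1.** *There is a power of two $c_0<1$ such that every optimal tour of a configuration $S\subset\Lambda$ has the following properties, for every scale $s$.*

(i) *If an edge at $a$ has length at least $s$, then the ball $B(a,s)$ contains an empty $c_0s$-cell.*

(ii) *For $U\subset\Lambda$, the number of edges with length in $[s,2s)$ and an endpoint in $U$ is at most $C$ times the number of empty $c_0s$-cells within distance $s$ of $U$.*

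*Proof.* Orient the tour. For distinct edges $u\to v$ and $u'\to v'$, reversing the part of the tour from $v$ to $u'$ gives
$$|u-v|^p+|u'-v'|^p\le|u-u'|^p+|v-v'|^p.\tag{1}$$

We claim that a ball of radius $t/8$ contains at most $C_d$ starting points of edges of length at least $t$. Otherwise two such edges, of lengths $\ell\ge\ell'\ge t$, have unit directions within distance $1/2$ of each other. Then $|u-u'|\le t/4<\ell'$ and
$$|v-v'|\le t/4+(\ell-\ell')+\ell'/2<\ell,$$
which contradicts (1).

(i) Choose $\eta<1/(4d)$ such that $2(1/2+2\eta)^p<1$. This is possible because $p>1$. We may assume that the edge is $a\to b$, of length $\ell\ge s$. Let $z$ be its point at distance $s/2$ from $a$.

Suppose that an edge $u\to v$ satisfies $|u-z|\le\eta s$ and $|u-v|\le\eta s$. By (1),
$$\ell^p-\big(\ell-(\tfrac12-2\eta)s\big)^p\le(\tfrac12+\eta)^ps^p.$$
The left side increases with $\ell$, so the inequality also holds for $\ell=s$. This contradicts the choice of $\eta$.

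By the claim, $B(z,\eta s/8)$ therefore contains at most $C_d$ points of $S$. If $c_0$ is small, this ball contains more than $C_d$ cells of side $c_0s$, and one of them is empty.

(ii) Assign to each edge the cell given by (i). The edges assigned to one cell start within distance $3s$ of it. By the claim, there are at most $C$ of them. ∎

Summing (ii) over the scales gives
$$T(S)\le C\sum_{s\le L}s^pN_s(S).\tag{2}$$
If $p>d$, it follows that every configuration in a cube of side $r$ has $T\le Cr^p$. If $p<d$, bounding the edges shorter than $2$ separately gives $T_n\le Cn$.

Let $C_0=\sqrt d+1/c_0$. We say that $S$ is *$s$-dense at $y$* if it occupies every $s$-cell within distance $C_0s$ of $y$.

**Lemma 3.2.** *Let $S\subset\Lambda$ and let $s\le L$ be a scale.*

(i) *If $S$ is $s$-dense at $y\in\Lambda$, then $|T(S+y)-T(S)|\le Cs^p$.*

(ii) *Suppose that $S$ occupies every $s$-cell. Let $G$ be a connected multigraph with even degrees and $e$ edges, whose vertices lie in $\Lambda$ and include $S$. Then $T(S)\le\operatorname{cost}(G)+Cs^p(e-|S|)$.*

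*Proof.* (i) Let $a\in S$ lie in the $s$-cell of $y$. By Lemma 3.1(i), the edges at $a$ in an optimal tour of $S$ are shorter than $s/c_0$. So are the edges at $y$ in an optimal tour of $S+y$. Insert $y$ next to $a$ in the first tour, and bypass $y$ in the second.

(ii) An Euler circuit of $G$ is a tour of a multiset of $e$ points containing $S$. Remove the extra points one at a time, using (i). ∎

### 3.2 Limit theorems for every power

For $s\ge1$ we have $\mathbb EN_s(\mathcal X)\le ne^{-cs^d}$. Lemma 3.1(ii) then gives the next statement. For $p>1$, it is the version for tours of the transfer principle conjectured in [6].

**Corollary 3.3.** *The expected number of edges of length at least $t$ in an optimal tour of $\mathcal X$ is at most $Cne^{-ct^d}$. Hence $\mathbb E\sum_e|e|^q\le C_qn$ for every $q>0$.*

In particular, $\mathbb ET_n\le Cn$. Comparison with nearest neighbor distances gives $\mathbb ET_n\ge cn$.

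**Proposition 3.4.** *For every $d\ge2$ and $p>1$ there is $\beta=\beta(p,d)\in(0,\infty)$ such that, almost surely and in mean,*
$$\frac{T_n}n\longrightarrow\beta\int_{[0,1]^d}f^{1-p/d}.$$
*If $p>d$ and $f\equiv1$, then $T_n/n$ satisfies a large deviation principle at speed $n^{d/p}$. Its rate function is $\kappa(z-\beta)^{d/p}$ for $z\ge\beta$, and $+\infty$ for $z<\beta$.*

### 3.3 Proof of Proposition 3.4

It suffices to find the limit of $\mathbb ET_n/n$. The convergence of $T_n/n$ then follows from Theorem 2.1 and the Borel–Cantelli lemma. The large deviation principle follows from Theorems 2.1(b) and 2.3(a), since the rate is continuous and strictly increasing on $[\beta,\infty)$.

*Step 1: continuity.* Let $\mathcal X'\subset\Lambda$ consist of $n-1$ or $n$ independent points with densities at least $c/n$. For $s\ge1$, it fails to be $s$-dense at a given $y$ with probability at most $Ce^{-cs^d}$. Lemma 3.2(i) gives
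$$\sup_y\mathbb E|T(\mathcal X'+y)-T(\mathcal X')|\le C.\tag{3}$$
Let $M(n)$ be the expected cost for $n$ uniform points of the unit cube, and put $a_n=n^{p/d-1}M(n)$. By (3),
$$|M(n+1)-M(n)|\le Cn^{-p/d},\qquad|a_{n+1}-a_n|\le C/n.\tag{4}$$

*Step 2: near additivity.* Fix $k\ge2$ and divide $\Lambda$ into $k^d$ equal cubes $B$. Constants may now depend on $k$. Outside an event of probability smaller than any power of $1/n$, every axis-parallel cube of side $\log n$ in $\Lambda$ contains between $1$ and $C\log^dn$ points. We claim that then
$$\Big|T(\mathcal X)-\sum_BT(\mathcal X\cap B)\Big|\le L^{d-1}\log^Cn.\tag{5}$$

To bound $T(\mathcal X)$ from above, connect optimal tours of the sets $\mathcal X\cap B$ by doubled paths with $O(L)$ steps of length at most one. Then apply Lemma 3.2(ii).

Conversely, the edges of an optimal tour of $\mathcal X$ have length $O(\log n)$, by Lemma 3.1(i). Keep those inside $B$. Draw on $\partial B$ a connected grid with mesh between $1$ and $2$. Replace each edge leaving $B$ by an edge from its inner endpoint to the nearest grid vertex.

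The number of replaced edges is even and at most $L^{d-1}\log^Cn$. Since it is even, adding a suitable set of grid edges makes all degrees even. Add every grid edge twice more, to ensure connectivity. Lemma 3.2(ii), applied in each $B$, gives (5).

*Step 3: the limit.* For $f\equiv1$, (4) and (5) yield $a_{k^dn}=a_n+O(n^{-1/(2d)})$. Taking $k=2$, we see that $g(t)=\lim_ja_{\lfloor2^{dj}t\rfloor}$ exists for $t>0$, and that $a_n-g(n)\to0$.

By (4), $g$ is continuous. It satisfies $g(2^dt)=g(3^dt)=g(t)$. Since $\log2/\log3$ is irrational, $g$ is a constant $\beta$.

If $f$ is constant on the cubes of a grid, (5) now gives $\mathbb ET_n/n\to\beta\int f^{1-p/d}$. In general, approximate $f$ in $L^1$ by its averages $\tilde f$ on a fine grid. Replace the sample points one at a time and use (3). This shows that passing from $f$ to $\tilde f$ changes $\mathbb ET_n$ by at most $Cn\|f-\tilde f\|_1$, and the result follows. ∎

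## 4 Proofs

### 4.1 Notation and technical results

Let $G_r(S)$ be the set of centers of the $r$-cells left empty by $S$. The *truncated cost* is
$$F_r(S)=T(S+G_r(S)).$$
For nonempty $S$, we have $F_L(S)=T(S)$.

**Lemma 4.1.** *Let $S\subset\Lambda$ be nonempty, and let $r\le r'\le L$ be scales.*

(i) $|F_{r'}(S)-F_r(S)|\le C\sum_{r\le s<r'}s^pN_s$.

(ii) $F_r(S)\le T(S)+Cr^pN_r$.

(iii) *For $y\in\Lambda$, $|F_r(S+y)-F_r(S)|\le Cr^p$. If $S$ is $s$-dense at $y$ for some $s\le r$, the bound improves to $Cs^p$.*

*Proof.* (i) Starting from $S+G_{2s}$, add $G_s$ and then remove $G_{2s}$. All $2s$-cells remain occupied, and there are at most $2N_s$ operations. Apply Lemma 3.2(i) and sum over $s$.

(ii) Connect $G_r$ to $S$ by a forest of $N_r$ edges, each joining adjacent cells. Add this forest twice to an optimal tour of $S$, and apply Lemma 3.2(ii) to $S+G_r$.

(iii) We add $y$ and possibly remove the center of its $r$-cell, while all $r$-cells remain occupied. If $S$ is $s$-dense at $y$, no center is removed. In both cases, apply Lemma 3.2(i). ∎

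Let $V_s$ be the total volume of the $s$-cells containing at most one point of $\mathcal X$. We write $\mathcal X(W)$ for the number of points in $W$. A *unit cell* is a cell with side in $[1,2)$.

**Lemma 4.2.** *There is $c_1>0$ such that, for all scales $1\le s\le L$ and all $q\ge1$,*
$$\mathbb Ee^{c_1V_s}\le\exp(Cne^{-c_1s^d}),\qquad\|V_s\|_q\le C(ne^{-c_1s^d}+q).$$
*Moreover, there is a random variable $Y\ge0$ with $\|Y\|_q\le Cq$ such that $\mathcal X(W)\le C\sqrt{n|W|}+Y$ for every union $W$ of unit cells.*

*Proof.* Let $s$ exceed a large constant. By Chernoff's bound, $k$ given cells contain at most $k$ points with probability at most $e^{-2c_1ks^d}$. Writing $e^{c_1V_s}$ as a product over the cells and expanding, we get
$$\mathbb Ee^{c_1V_s}\le\sum_k\binom nke^{-c_1ks^d}\le\exp(ne^{-c_1s^d}).$$
For bounded $s$, use $V_s\le n$. The moment bound follows.

If $W$ consists of $k\ge1$ unit cells, then $\mathbb Ee^{\mathcal X(W)}\le e^{Ck}$. There are at most $(en/k)^k\le e^{C\sqrt{nk}}$ such sets. Hence, for $C'$ large, the variable $Y=\max_W(\mathcal X(W)-C'\sqrt{n|W|})_+$ satisfies $\mathbb Ee^Y\le2$. ∎

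We use the following consequence of [3, Theorem 2]. Let $Z$ be a function of independent variables $X_1,\dots,X_n$. Let $Z_i'$ be its value when $X_i$ is replaced by an independent copy $X_i'$. Then, for $q\ge2$,
$$\|Z-\mathbb EZ\|_q\le C\sqrt{q\,\|\mathcal V\|_{q/2}},\qquad\mathcal V=\sum_i\mathbb E\big[(Z-Z_i')^2\mid X_1,\dots,X_n\big].\tag{6}$$

The next proposition plays the role of the bound on the truncated sum in [11].

**Proposition 4.3.** *For $n$ large, $2\le q\le n$, and every scale $r\in[\log n,L]$,*
$$\|F_r(\mathcal X)-\mathbb ET_n\|_q\le C\sqrt{nq}+C\begin{cases}0&\text{if }p<d,\\ q\log n&\text{if }p=d,\\ q\min(r,q^{1/d})^{p-d}&\text{if }p>d.\end{cases}$$
*Moreover, $\|(T_n-\mathbb ET_n)_-\|_q\le C\sqrt{nq}$.*

*Proof.* We may assume that $c_1\le\inf f$, so that $\mathbb EN_s\le ne^{-c_1s^d}$ for $s\ge1$. Let $\rho$ be the least scale such that $\rho\ge1$ and $ne^{-c_1\rho^d}\le q$. Then $\rho^d\le C(1+\log(n/q))$, and therefore
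$$\rho\le\log n,\qquad\rho^{2p}\le C\sqrt{n/q}.\tag{7}$$

We apply (6) to $Z=F_\rho(\mathcal X)$. Let $W_s$ be the union of the $s$-cells within distance $C_0s$ of a cell counted in $V_s$. Then $|W_s|\le CV_s$.

Let $\mathcal X^i$ be the sample without its $i$-th point. It is $s$-dense at every $y\notin W_s$. Use Lemma 4.1(iii) at the least scale $s\in[1,\rho)$ with $y\notin W_s$, or at scale $\rho$ if there is none. This gives
$$|F_\rho(\mathcal X^i+y)-F_\rho(\mathcal X^i)|^2\le C+C\sum_{1\le s<\rho}s^{2p}\mathbf 1_{W_s}(y).$$
Taking $y=LX_i$ and $y=LX_i'$, we obtain
$$\mathcal V\le Cn+C\sum_{1\le s<\rho}s^{2p}\big(\mathcal X(W_s)+|W_s|\big)\le Cn+C\sum_{1\le s<\rho}s^{2p}\big(\sqrt{nV_s}+Y\big).$$
Lemma 4.2 and (7) yield $\|\mathcal V\|_q\le Cn+C\rho^{2p}\sqrt{nq}\le Cn$. Next, by Lemma 4.1(i),
$$|\mathbb EZ-\mathbb ET_n|\le C\sum_{s\ge\rho}s^pne^{-c_1s^d}\le C\rho^pq\le C\sqrt{nq}.$$
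Together with (6), these bounds prove
$$\|F_\rho(\mathcal X)-\mathbb ET_n\|_q\le C\sqrt{nq}.\tag{8}$$

For $s\ge\rho$ we have $s^dN_s\le V_\rho$. In particular, $N_s=0$ when $s^d>V_\rho$. Lemma 4.1(i) thus gives
$$|F_r(\mathcal X)-F_\rho(\mathcal X)|\le CV_\rho\sum_{1\le s\le\min(r,V_\rho^{1/d})}s^{p-d}.$$
By Lemma 4.2, $\|V_\rho\|_{q'}\le Cq'$ for all $q'\ge q$. The first assertion follows from this and (8).

Finally, Lemma 4.1(ii) gives $T_n\ge F_\rho(\mathcal X)-C\rho^pV_\rho$. With (7) and (8), this proves the second assertion. ∎

The last lemma turns paths into a tour. It combines Sekanina's ordering of a tree [15] with the patching of cycles of Gilmore and Gomory [8]. Each path has two *ends*, which sit at the same point if the path has one vertex.

**Lemma 4.4.** *Let a configuration $S$ be partitioned into paths, and let their ends be partitioned into classes of even size. Suppose that the multigraph with the classes as vertices and the paths as edges is connected. For each class, choose a tree on the points carrying its ends. Then*
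$$T(S)\le\operatorname{cost}(\text{paths})+C\operatorname{cost}(\text{trees}).$$

*Proof.* Explore each tree depth first. List the vertices of even depth at their first visit, and those of odd depth at their last visit. Consecutive vertices of the list are at most three steps apart in the exploration, which uses each edge twice. So the ends of the class can be ordered $z_1,\dots,z_{2k}$ with
$$\sum_i|z_{i+1}-z_i|^p\le2\cdot3^{p-1}\operatorname{cost}(\text{tree}).\tag{9}$$

In each class, add the edges $e_i=\{z_{2i-1},z_{2i}\}$. We obtain disjoint cycles covering $S$, with loops allowed. Call each pair $(e_i,e_{i+1})$ a *link* between the cycles containing these two edges. By hypothesis, the links connect all the cycles. Choose a set of links forming a spanning tree on the cycles.

The chosen links form disjoint maximal runs $e_i,e_{i+1},\dots,e_j$. We treat the runs one after another. When a run is treated, its edges lie on distinct cycles, since otherwise the chosen links would contain a circuit. Delete these edges, and concatenate the resulting paths in the cyclic order
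$$i,\ i+2,\ i+4,\ \dots,\ i+5,\ i+3,\ i+1.$$

After the last run, a single cycle remains. Its added edges form a matching of the ends, and each joins two ends of one class whose indices differ by at most five. Their cost is therefore at most $C$ times the sum of the left sides of (9). ∎

### 4.2 Proof of Theorem 2.1

*Parts (a) and (b).* Bounded values of $n$ are absorbed in the constants. Proposition 4.3 with $r=L$ and $q=2$ bounds the variance.

For (a), take $r=L$ and $q=c\min(x^2/n,x^{d/p})$, with $c$ small. The bound is trivial if $q<2$. We may assume that $x\le Cn$ when $p\le d$, and that $x\le Cn^{p/d}$ when $p>d$, by the deterministic bounds following (2). Thus $q\le n$. If $p=d$, the restriction on $x$ gives $q\log n\le\sqrt{nq}$.

In all cases $\|T_n-\mathbb ET_n\|_q\le x/e$, and Markov's inequality gives the bound $e^{-q}$.

For (b), we may assume that $x\le\mathbb ET_n\le Cn$. Use the second assertion of Proposition 4.3 in the same way, with $q=cx^2/n$.

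*Part (c).* We use independent local modifications, as in the variance lower bounds of [1]. Let $B$ be a unit cell of side $b$. Let $B'$ and $B''$ be the concentric cubes of sides $b/2$ and $b/4$. Fix a small power of two $\epsilon$, and call the $\epsilon b$-cells *subcells*. The cube $B'$ has $k=(2\epsilon)^{-d}$ subcells.

Say that $B$ is *active* if all subcells of $B\setminus B'$ are occupied and $B'$ contains exactly $k$ points, arranged in one of two ways:

- *type 0*: there is one point in each subcell of $B'$;
- *type 1*: all subcells of $B'\setminus B''$ are occupied, and $B''$ contains a single point, within distance $b/16$ of its center.

Suppose that $S_0$ and $S_1$ agree outside $B'$, and that $B$ is active of type $i$ for $S_i$. We claim that, for $\epsilon$ small,
$$T(S_1)\ge T(S_0)+\gamma,\qquad\gamma=16^{-p}/2.\tag{10}$$

In an optimal tour of $S_1$, take an edge at the central point. Subdivide its initial segment of length $1/16$ into $O(1/\epsilon)$ steps of length at most $\epsilon$. This saves at least $16^{-p}-C\epsilon^{p-1}$. Then attach to the central point a doubled tree through the centers of the subcells of $B''$, at a cost of at most $C\epsilon^{p-d}$.

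An Euler circuit is now a tour of a configuration that occupies all subcells of $B$ and has $O(\epsilon^{-d})$ points in $B'$. Add the points of $S_0\cap B'$, then remove the other points of $B'$. By Lemma 3.2(i), this costs at most $C\epsilon^{p-d}$. Since $p>d$, (10) follows.

The number of active cells has mean at least $cn$. Moving one point changes it by at most two, so its variance is $O(n)$. It therefore exceeds $cn/2$ with probability tending to one.

Condition on the set of active cells and on the points outside their inner cubes $B'$. The contents of these inner cubes are then independent. We generate each one by sampling a content of each type and choosing between them with a Bernoulli variable $\xi_i$, whose parameter $\pi\in(0,1)$ is fixed. Let $\mathcal G$ be generated by everything except the $\xi_i$.

Put $\Sigma=\sum_i(\xi_i-\pi)$ and $T'=T_n-\gamma\Sigma$. Given $\mathcal G$, both are nondecreasing in the $\xi_i$, by (10). Chebyshev's inequality gives $\mathbb P(T'\ge\mathbb ET_n-C\sqrt n)\ge3/4$. Apply Harris's inequality conditionally on $\mathcal G$, and use the usual lower bound for binomial tails. For $0\le y\le cn$, we obtain
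$$\mathbb P\big(T'\ge\mathbb ET_n-C\sqrt n,\ \Sigma\ge y\big)\ge ce^{-Cy^2/n}.$$
Taking $y=(x+C\sqrt n)/\gamma$ proves the bound for the upper tail. The lower tail is treated symmetrically. ∎

### 4.3 Proof of the lower bound in Theorem 2.3

Write $x=x_n$, $R=x^{1/p}$ and $h=R^d$. The hypotheses give $R=o(L)$ and $\sqrt{nh}=o(x)$. They also imply that $R$ exceeds a positive power of $n$. Let $r_0$ be the scale in $[\log n,2\log n)$.

Fix $t>0$. Proposition 4.3 with $q=th$ shows that, for every scale $r\in[r_0,R]$,
$$\mathbb P\Big(|F_r(\mathcal X)-\mathbb ET_n|>\big(Ct(r/R)^{p-d}+o(1)\big)x\Big)\le e^{-th}.\tag{11}$$

We will use the following *pruning* twice. An admissible multigraph on $k$ vertices contains an admissible one with fewer than $2k$ edges. Indeed, fix a spanning tree, and delete cycles among the other edges as long as possible. Such cycles avoid $\Pi$, because a point of $\Pi$ has degree two and lies on the tree.

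Fix $\varepsilon>0$ and a pattern, dilated so that $\tau(A,\Pi)=1+\varepsilon$. Constants may now depend on the pattern. Let $E$ be the event that:

- $RH$ contains exactly $|\Pi|$ sample points, one within distance one of each point of $R\Pi$;
- every $r_0$-cell disjoint from $RH$ is occupied.

The first condition has probability at least $c(1-|H|h/n)^n$. Given this condition, the other points are uniform on $\Lambda\setminus RH$, so the second holds with probability tending to one. Since $h=o(n)$,
$$\mathbb P(E)\ge e^{-(|H|+o(1))h}.\tag{12}$$

On $E$, every component of $RA$ contains sample points. Take an optimal tour of $\mathcal X$, and contract each component to a vertex. After deleting loops, we obtain an admissible multigraph. Pruning selects a bounded number of tour edges. By Minkowski's inequality, their total cost is at least $(1+\varepsilon-o(1))x$.

All empty cells have side $O(R)$. By Lemma 3.1(i), the selected edges have length $O(R)$, and so they lie in a cube $Q=[0,CR]^d$. We take $Q$ large enough to contain all $r_0$-cells meeting $RH$.

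Subdivide the selected edges into steps of length at most one. To one of the new points, attach a doubled nearest neighbor spanning tree of $\mathbb Z^d\cap Q$. An Euler circuit is then a tour of a configuration $\mathcal X^+\supset\mathcal X$ with $O(R^d)$ additional points, and
$$T(\mathcal X^+)\le T_n-(1+\varepsilon-o(1))x+CR^d.$$

Both $\mathcal X^+$ and $\mathcal X+G_{r_0}(\mathcal X)$ occupy every $r_0$-cell, and they differ by $O(R^d)$ points. Passing through their union and using Lemma 3.2(i), we get
$$|T(\mathcal X^+)-F_{r_0}(\mathcal X)|\le CR^dr_0^p=o(x).$$
Thus $T_n\ge F_{r_0}(\mathcal X)+(1+\varepsilon-o(1))x$ on $E$.

Combine (12) with (11), taking $r=r_0$ and $t>|H|$. This gives $\mathbb P(T_n-\mathbb ET_n\ge x)\ge e^{-(|H|+o(1))h}$. Letting $\varepsilon\to0$ and optimizing over the pattern, we conclude that
$$\liminf_{n\to\infty}h^{-1}\log\mathbb P(T_n-\mathbb ET_n\ge x)\ge-\kappa.\tag{13}$$
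Comparison with Theorem 2.1(a) shows that $\kappa>0$. Remark 2.4 shows that $\kappa<\infty$. ∎

### 4.4 Proof of the upper bound in Theorem 2.3

We need a deterministic bound on the cost of the holes. Routing a tour through well occupied cells is a familiar device for random geometric graphs; see [7].

**Proposition 4.5.** *Let $p>d$, and let $r\ge r_0$ be a scale. Suppose that there are $m$ poor $r$-cells, with $Cm<\min(L/r,\log n)$. Then they can be grouped into boxes of side at most $Cmr$, containing $m_1,m_2,\dots$ poor cells, so that*
$$T_n\le F_r(\mathcal X)+\Big[\Big(\sum_j\Big(\frac{m_jr^d}\kappa\Big)^{p/d}\Big)^{1/p}+Crm^{1/p}\Big]^p+C\Big(mr^p+r^{p-d}V_{r_0}+(mr)^dr_0^{p-d}\Big).$$

*Proof.* If $m=0$, then $T_n=F_r(\mathcal X)$, so assume that $m\ge1$. Fix an optimal tour $\Gamma$ of $\mathcal X+G_r(\mathcal X)$. By Lemma 3.1(i), its edges are shorter than $r/c_0$.

*Step 1: boxes and patterns.* Fix an integer $C_1>1/c_0+2\sqrt d$. Enlarge each poor cell by $C_1$ layers of $r$-cells, within $\Lambda$. As long as two boxes are at distance at most $C_1r$, replace them by the smallest box containing both. We obtain boxes $B_j$ of side at most $Cmr$. Let $U$ be their union. No edge of $\Gamma$ joins two different boxes.

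No box meets two opposite faces of $\Lambda$. So there is a vertex of $\Lambda$ lying on all the faces that $B_j$ meets. Let $O_j$ be the orthant with this apex that contains $\Lambda$. Define a pattern $(A_j,\Pi_j)$ in $O_j$ on the grid of mesh $r$: the deleted cubes are the poor cells of $B_j$, and $\Pi_j$ consists of the centers of the occupied poor cells. By definition of $\kappa$,
$$\tau(A_j,\Pi_j)\le(m_jr^d/\kappa)^{p/d}.\tag{14}$$

The cells of $B_j$ along those of its faces that are not in $\partial\Lambda$ are rich. They form a connected set, because $d\ge2$ and there is such a face in each coordinate direction. Hence the cells of $B_j$ in any one component of $A_j$ form a connected set, which we call a *district*. The district of the unbounded component is the *outer* district. Every edge of $\Gamma$ entering $B_j$ ends in the outer district.

*Step 2: crossing the holes.* Every component of $A_j$ touches a poor cell, so there are at most $Cm_j$ components. By pruning, there is an optimal admissible multigraph with at most $Cm_j$ edges. We realize these edges between sample points.

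In each occupied poor cell, draw a path through all its points. By (2), it can be chosen of cost at most $Cr^p$. Attach the two edges at the center of the cell to the two ends of this path.

Now consider an edge at a component of $A_j$. Its length is attained at a point on the boundary of the hole, hence in a rich cell of the corresponding district. Attach the edge to a sample point of this cell, called a *landing point*. The landing points can be chosen distinct, since $Cm<\log n$.

Each edge is lengthened by at most $2\sqrt d\,r$. By (14) and Minkowski's inequality, the total cost of these edges is bounded by the term $[\cdots]^p$ of the statement. The paths inside the poor cells cost at most $Cmr^p$.

*Step 3: paths and classes.* Add to these edges all the edges of $\Gamma$ with both endpoints outside $U$. The latter cost at most $F_r(\mathcal X)$. They involve only sample points, because $G_r(\mathcal X)\subset U$.

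We obtain a partition of $\mathcal X$ into paths. Indeed, all degrees are at most two. No cycle comes from $\Gamma$, since $\Gamma$ visits $U$. A cycle from Step 2 would visit only poor cells, contradicting the connectivity of the admissible multigraph.

We form one class for each district. An end in $U$ belongs to the class of its district. An end outside $U$ corresponds to a deleted edge of $\Gamma$ entering some $B_j$, and we put it in the class of the outer district of $B_j$.

Each class has even size. A point of a district carries two ends, except a landing point, which carries one. The number of landing points in a district is even, and so is the number of edges of $\Gamma$ with exactly one endpoint in $B_j$.

The paths of Step 2 connect the districts within each box, and the paths coming from $\Gamma$ connect the outer districts. So Lemma 4.4 applies.

*Step 4: the trees.* Let $U^+$ be the $Cr$-neighborhood of $U$, and let $N_s^+$ be the number of empty $s$-cells in $U^+$. Put $w=\sum_{s<r}s^pN_s^+$. We connect the points of each class by three kinds of edges.

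- In each rich cell $D\subset U$, we use an optimal tour of $\mathcal X\cap D$. By (2), applied in each $D$, these tours cost at most $Cw$ in total.
- For each pair of touching rich cells in $U$, we use a shortest edge between their points. If the largest empty cell inside $D$ has side $s$, every point of the closure of $D$ is within $2\sqrt d\,s$ of $\mathcal X\cap D$. So these edges also cost at most $Cw$.
- We attach the ends outside $U$ by the corresponding deleted edges of $\Gamma$. By Lemma 3.1(ii), these cost at most $Cw$.

Taking spanning trees of these graphs, we see that Lemma 4.4 adds a cost of at most $Cw$.

Finally, $s^dN_s^+\le V_{r_0}$ for $s\ge r_0$, and $s^dN_s^+\le|U^+|\le C(mr)^d$ for all $s$. Since $p>d$,
$$w\le Cr^{p-d}V_{r_0}+C(mr)^dr_0^{p-d}.$$
This completes the proof. ∎

*End of the proof of Theorem 2.3.* Fix $t>0$ and $\delta\in(0,1)$. Let $r$ be the scale in $(\delta R/2,\delta R]$, and let $m$ be the number of poor $r$-cells. The integer $k=\lfloor th/r^d\rfloor+1$ is bounded in $n$. A union bound gives
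$$\mathbb P(m\ge k)\le n^k\,\mathbb P\big(\mathrm{Bin}(n,kr^d/n)<k\log n\big)\le e^{-kr^d+O(\log^2n)}\le e^{-(t-o(1))h}.$$
Combine this with Lemma 4.2 and (11). Outside an event of probability at most $e^{-(t-o(1))h}$, we have
$$mr^d\le th,\qquad V_{r_0}\le Cth,\qquad F_r(\mathcal X)-\mathbb ET_n\le(Ct\delta^{p-d}+o(1))x.$$

When these bounds hold and $n$ is large, Proposition 4.5 applies. Its error terms satisfy $mr^p+r^{p-d}V_{r_0}\le Ct\delta^{p-d}x$ and $(mr)^dr_0^{p-d}=o(x)$. Setting $v_j=m_jr^d/h$, we obtain
$$\sum_jv_j\le t,\qquad\frac{T_n-\mathbb ET_n}x\le\sum_j\Big(\frac{v_j}\kappa\Big)^{p/d}+C_t\,\delta^{1-d/p}+o(1).\tag{15}$$

Since $p>d$, the last sum is at most $(t/\kappa)^{p/d}$. If $t<\kappa$ and $\delta$ is small, (15) therefore excludes $T_n-\mathbb ET_n\ge x$. Letting $t\uparrow\kappa$ and using (13) proves (a).

For (b), take $t$ slightly larger than $\kappa$. By (13), the bounds (15) hold with conditional probability tending to one, given $T_n-\mathbb ET_n\ge x$. They then imply
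$$\big(\max_jv_j\big)^{p/d-1}\ge\frac{\kappa^{p/d}}t\big(1-C_t\,\delta^{1-d/p}-o(1)\big).$$
Choose first $t$ close to $\kappa$, and then $\delta$ small. We get $\sum_jv_j\le\kappa+\varepsilon$ and $\max_jv_j\ge\kappa-\varepsilon$. Each box has side at most $Cmr\le MR$, where $M$ does not depend on $n$. ∎
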